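\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\ir}{\mathrm{i}}
\newcommand{\vt}{\vartheta}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\epsilon}
\newcommand{\V}{\mathsf V}
\newcommand{\W}{\mathsf W}
\newcommand{\ww}{\mathsf w}
\newcommand{\en}{\mathsf e}
\newcommand{\TT}{\mathbb T}
\newcommand{\XX}{\mathbb X}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}

\title{\bf On the spectra of the non-unitary\\ Forrester--Baxter chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

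\begin{document}
\maketitle

\begin{abstract}
The periodic quantum chains of the Forrester--Baxter models RSOS$(m,m')$ are not hermitian for
$m<m'-1$. For every even length and every value $0<t<1$ of the off-critical parameter, we embed
them in a hermitian cyclic solid-on-solid chain. They are therefore diagonalisable, with real
eigenvalues. We deduce that they have exactly $2(m-1)$ asymptotically degenerate ground states,
followed by a gap for which we give an explicit lower bound. This proves numerical observations of
Bianchini, Ercolessi, Pearce and Ravanini. We also prove that, despite the negative Boltzmann
weights, the free energy on the torus is the one predicted by the inversion relation.

\medskip
\noindent Keywords: RSOS models, non-unitary minimal models, Lee--Yang chain, quasi-hermitian
Hamiltonian, spectral gap, inversion relation.
\end{abstract}

\tableofcontents

\section{Introduction}

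The $\varphi_{1,3}$ perturbation of the minimal model $\mathcal M(m,m')$ is realised on the lattice
by the restricted solid-on-solid (RSOS) models of Andrews, Baxter and Forrester~\cite{ABF,FB,Riggs}.
Throughout, $m$ and $m'$ are coprime integers with $2\le m<m'$ and $m'\ge4$, and we set
\begin{equation}\label{eq:theta}
L=m',\qquad \la=\frac{(L-m)\pi}{L},\qquad
\vt(u)=\sin u\prod_{r\ge1}(1-2t^r\cos2u+t^{2r}),\qquad \zeta=\frac{\vt'}{\vt}.
\end{equation}
The critical point is $t=0$, and the massive regime III is $0<t<1$. For $N\ge2$ even, a
\emph{closed path} is a sequence of integer heights $a=(a_1,\dots,a_N)$ with $|a_{j+1}-a_j|=1$, the
indices being taken modulo $N$. It is \emph{admissible} if $1\le a_j\le L-1$ for all $j$. The
Hamiltonian $H=\sum_{j=1}^Nh_j$ acts on the space $\V_N$ of complex functions on admissible paths by
\begin{equation}\label{eq:H}
(h_jF)(a)=\begin{cases}
\zeta(\la)F(a), & a_{j-1}\ne a_{j+1},\\[3pt]
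-\sigma\zeta(y\la)F(a)+\dfrac{\vt'(0)\,\vt(a_j\la)}{\vt(\la)\,\vt(y\la)}\,F(a^{(j)}),
& a_{j\pm1}=y,\ a_j=y+\sigma.
\end{cases}
\end{equation}
Here $a^{(j)}$ is $a$ with $a_j$ replaced by $y-\sigma$, and $F(a^{(j)})=0$ if this path is not
admissible.

For $m=L-1$, all the numbers $\vt(y\la)$ with $0<y<L$ are positive, and a diagonal change of basis
makes $H$ symmetric. In all other cases, which include the Lee--Yang chain $(m,m')=(2,5)$, these
numbers take both signs. No diagonal change of basis then makes $H$ hermitian, and the associated
two-dimensional model has negative Boltzmann weights.

These chains were introduced by Bianchini, Ercolessi, Pearce and Ravanini~\cite{BEPR}. They report
from numerical computations that the eigenvalues are nevertheless real, and that in regime III there
are $2m-2$ asymptotically degenerate ground states below a finite gap. The reality of the spectrum is
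taken as given in the computation of entanglement entropies in~\cite{BR}. The free
energy~\cite{FB,PS12} comes from the inversion relation~\cite{Stroganov,Baxter}, under analyticity
assumptions on the leading eigenvalue of the transfer matrix. To our knowledge, none of these
statements has been proved for the non-unitary models. With weights of both signs, even the existence
of the free energy is not automatic.

More is known at $t=0$, where $H$ is a sum of Temperley--Lieb generators up to an affine change. Its
spectrum is then related to that of twisted XXZ chains~\cite{PaSa}, and it has been studied as a
chain of Yang--Lee anyons~\cite{Ardonne}. For open boundaries, Morin-Duchesne, Rasmussen, Ruelle and
Saint-Aubin~\cite{MRRS} proved that the Temperley--Lieb Hamiltonian has a real spectrum in every
module, for every real loop weight. For $t\neq0$, however, the Temperley--Lieb relations are lost.
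Felder and Varchenko~\cite{FV} construct eigenvectors of the elliptic restricted models from Bethe
vectors of the unrestricted ones. To deduce reality in this way, one would also need the completeness
of these vectors and control of their Bethe roots. In the continuum, Tak\'acs and Watts~\cite{TW}
gave evidence for the conjecture that RSOS spectra are contained in those of folded sine-Gordon and
affine Toda theories.

We prove a lattice inclusion of this kind, without the Bethe ansatz. Shifting all heights by a
complex number $\eps$ gives a family of unrestricted models. The family is isospectral by Liouville's
theorem, and it is hermitian along a line parallel to the real $\eps$-axis. We show that the
restricted model appears in the residues at the singular point $\eps=0$. The outcome is an injective
intertwiner from $\V_N$ into a hermitian chain, along which we pull back the inner product as
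in~\cite{MRRS}.

Let $T(u)$ be the row transfer matrix of Section~\ref{sec:T}, so that $H=-T'(0)T(0)^{-1}$.

\begin{theorem}\label{thm:real}
Let $0<t<1$ and let $N\ge2$ be even. There is a positive-definite inner product on $\V_N$ for which
$H$ is self-adjoint and the adjoint of $T(u)$ is $T(\la-\bar u)$. In particular, $H$ has real
eigenvalues, and $H$ and all the $T(u)$ are simultaneously diagonalisable.
\end{theorem}

The sign of $t$ matters: Section~\ref{sec:example} exhibits non-real eigenvalues for $t<0$. To state
the other results, write
\[
t=e^{-2\omega},\qquad \eta=\frac{2\pi}\omega,\qquad \mu=\min(\la,\pi-\la),
\]
and define, for $-\mu<\re u<\la+\mu$,
\begin{equation}\label{eq:kappa}
\log\kappa(u)=\frac{u(\la-u)}{\omega}+\sum_{r\ge1}
\frac{\cosh r\eta(\frac\pi2-\la)}{r\sinh\frac{r\eta\pi}2}
\bigg(1-\frac{\cosh r\eta(u-\frac\la2)}{\cosh\frac{r\eta\la}2}\bigg),\qquad e_\infty=-\kappa'(0).
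\end{equation}
Let $k,k'$ be the complementary elliptic moduli whose complete integrals satisfy $K'/K=\la/\omega$.

\begin{theorem}\label{thm:gap}
Let $0<t<1$, and let $E_1\le E_2\le\cdots$ be the eigenvalues of $H$, with multiplicities. There is
$c>0$ such that, as $N\to\infty$ through even values,
\[
E_i=Ne_\infty+O(e^{-cN}),\qquad 1\le i\le 2(m-1),
\]
and
\begin{equation}\label{eq:gap}
\liminf_{N\to\infty}\,(E_{2m-1}-E_1)\ \ge\ \Delta:=\frac{4K'k'}{\la}\,
\sn\Big(\frac{\mu K'}{\la},k'\Big)>0.
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:Z}
Let $0<t<1$ and $0<u<\la$. If $M,N\to\infty$ through even values with $\log N=o(M)$ and
$\log M=o(N)$, then the partition function on the $M\times N$ torus satisfies
\[
\tr T(u)^M=\big(2(m-1)+o(1)\big)\,\kappa(u)^{MN}.
\]
\end{theorem}

Section~\ref{sec:models} defines the transfer matrices and treats a small example.
Section~\ref{sec:int} introduces the hermitian chain and proves Theorem~\ref{thm:real}, with the
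analysis of the residues deferred to Appendix~\ref{app}. Section~\ref{sec:large} bounds the error in
the inversion relation for every eigenvalue, and derives Theorems~\ref{thm:gap} and~\ref{thm:Z}.
Section~\ref{sec:disc} describes some consequences and the questions left open.

\subsection*{Glossary}
\begin{tabular}{ll}
$\V_N$, $T(u)$, $H$: restricted model & \eqref{eq:H}, Section~\ref{sec:T}\\
$\W_N$, $\TT(u)$, $\mathbb H$: hermitian cyclic model & Section~\ref{sec:cyclic}\\
$T_\eps(u)$: transfer matrix with shifted heights & Section~\ref{sec:shift}\\
$f:\V_N\to\W_N$: injective intertwiner & Section~\ref{sec:f}\\
$Y(u)$: error in the inversion relation & Section~\ref{sec:inv}\\
$n$: number of zeros of an eigenvalue in the physical strip & Section~\ref{sec:zeros}
\end{tabular}

\section{The Forrester--Baxter models}\label{sec:models}

\subsection{Theta functions}

Except in Section~\ref{sec:example}, we take $0<t<1$. The function $\vt$ is proportional to Jacobi's
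$\vt_1$ with nome $e^{-\omega}$. Its zeros are simple and form the lattice $\pi\Z+\ir\omega\Z$. We
use the classical identities
\begin{gather}
\vt(-u)=\vt(u+\pi)=-\vt(u),\qquad \vt(u+\ir\omega)=-e^{\omega-2\ir u}\vt(u),\label{eq:per}\\
\vt(u+\tfrac{\ir\omega}2)=\tfrac{\ir}2e^{\omega/2-\ir u}\vt_4(u),\qquad
\vt_4(u):=\prod_{r\ge1}(1-2t^{r-1/2}\cos2u+t^{2r-1}),\label{eq:half}\\
\frac{\vt'(0)^2\,\vt(z+\la)\vt(z-\la)}{\vt(\la)^2\,\vt(z)^2}=\zeta'(z)-\zeta'(\la).\label{eq:add}
\end{gather}
The function $\vt_4$ is even, $\pi$-periodic and positive on $\mathbb R$. The conjugate modulus
transformation gives
\begin{equation}\label{eq:conj}
\log\vt(u)=\text{const}-\frac{(u-\frac\pi2)^2}{\omega}
-\sum_{r\ge1}\frac{\cosh r\eta(\frac\pi2-u)}{r\sinh\frac{r\eta\pi}2},\qquad 0<\re u<\pi.
\end{equation}
Comparing with \eqref{eq:kappa}, we see that $\kappa(0)=1$ and
\begin{equation}\label{eq:kappaprop}
\kappa(\la-u)=\kappa(u),\qquad
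\kappa(u+\ir\omega)=e^{\omega-2\ir u+\ir\la}\kappa(u),\qquad
\kappa(u)\kappa(-u)=\rho(u),
\end{equation}
where
\[
\rho(u)=\frac{\vt(\la+u)\vt(\la-u)}{\vt(\la)^2}.
\]

\subsection{Transfer matrices}\label{sec:T}

A face has four heights $a,b,c,d$ in cyclic order. Its weight $w_u(a,b,c;d)$ is zero unless
neighbouring heights differ by one. For $\sigma=\pm1$, the other weights are
\begin{equation}\label{eq:w}
\begin{aligned}
w_u(y-\sigma,y,y+\sigma;y)&=\frac{\vt(\la-u)}{\vt(\la)},\\
w_u(y,y+\sigma,y;y+\sigma)&=\frac{\vt(y\la+\sigma u)}{\vt(y\la)},\\
w_u(y,y+\sigma,y;y-\sigma)&=-\frac{\vt(u)}{\vt(\la)}\,\frac{\vt((y+\sigma)\la)}{\vt(y\la)}.
\end{aligned}
\end{equation}
The face operators and the transfer matrix are
\begin{equation}\label{eq:T}
\begin{aligned}
(X_j(u)F)(a)&=\sum_d w_u(a_{j-1},a_j,a_{j+1};d)\,F(\dots,a_{j-1},d,a_{j+1},\dots),\\
(T(u)F)(a)&=\sum_b\prod_{j=1}^Nw_u(b_j,a_j,a_{j+1};b_{j+1})\,F(b),
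\end{aligned}
\end{equation}
where all paths are admissible. Since $w_0(a,b,c;d)=\delta_{b,d}$, the matrix $T(0)$ is a translation
by one site, and $-T'(0)T(0)^{-1}=-\sum_jX_j'(0)=H$.

A \emph{gauge transformation} multiplies $w_u(a,b,c;d)$ by
\begin{equation}\label{eq:gauge}
\frac{g_b}{g_d}\,\frac{\chi_b\chi_d}{\chi_a\chi_c}.
\end{equation}
The factors $\chi$ cancel along a row, while the factors $g$ conjugate $T(u)$ by the diagonal matrix
with entries $\prod_jg_{a_j}$. The weights \eqref{eq:w} are those of~\cite{FB,BEPR} up to gauge and
normalisation. For instance, $g_y=\ir^y$ removes the minus sign in the third weight.

Under $u\mapsto u+\pi$, every weight changes sign. Under $u\mapsto u+\ir\omega$, every weight is
multiplied by $-e^{\omega-2\ir u+\ir\la}$ and by \eqref{eq:gauge} with $g_y=1$ and
$\chi_y=e^{-\ir\la y^2/2}$. As $N$ is even,
\begin{equation}\label{eq:Tper}
T(u+\pi)=T(u),\qquad T(u+\ir\omega)=e^{N(\omega-2\ir u+\ir\la)}\,T(u).
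\end{equation}

\subsection{The Lee--Yang chain on two sites}\label{sec:example}

Take $(m,m')=(2,5)$ and $N=2$. On the paths $(1,2),(3,2),(3,4)$, the operator $-H$ is tridiagonal
with diagonal $(d_1,d_2,d_1)$, where $d_1=\zeta(\la)-\zeta(2\la)$ and $d_2=2\zeta(2\la)$. Both pairs
of opposite off-diagonal entries have the product
\[
\frac{\vt'(0)^2}{\vt(\la)\vt(2\la)}=-\frac4{\sqrt5}\prod_{r\ge1}\frac{(1-t^r)^5}{1-t^{5r}}<0.
\]
The eigenvalues are $d_1$ and $\frac12(d_1+d_2\pm\sqrt{\mathcal D})$, with
\[
\mathcal D=\big(\zeta(\la)-3\zeta(2\la)\big)^2
-\frac{32}{\sqrt5}\prod_{r\ge1}\frac{(1-t^r)^5}{1-t^{5r}}.
\]
At $t=0$, one finds $\mathcal D\approx19.84-14.31>0$. At $t=-\frac1{10}$, one finds
$\mathcal D\approx10.48-22.02<0$. The Hamiltonian is real and integrable for both signs of $t$, so
these two properties alone do not make its spectrum real.

\section{A hermitian chain and an intertwiner}\label{sec:int}

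\subsection{The cyclic model}\label{sec:cyclic}

Let $\W_N$ be the space of functions on all closed paths that are invariant under adding $2L$ to
every height. We give it the standard inner product $\langle\ ,\ \rangle$, in which the sum runs over
paths modulo this shift. For $\xi\in\mathbb R$, put $S_y=\vt_4((y+\xi)\la)>0$. Let $\ww_u$ be the
face weights whose three values, in the order of \eqref{eq:w}, are
\begin{equation}\label{eq:ww}
\frac{\vt(\la-u)}{\vt(\la)},\qquad \frac{\vt_4((y+\xi)\la+\sigma u)}{S_y},\qquad
-\frac{\vt(u)}{\vt(\la)}\,\frac{\sqrt{S_{y-1}S_{y+1}}}{S_y}.
\end{equation}
Formula \eqref{eq:T}, with no restriction on the heights, defines operators $\XX_j(u)$ and
$\TT_\xi(u)$ on $\W_N$. Up to the gauge $g_y=\ir^y$, this is the cyclic solid-on-solid model of
Kuniba and Yajima~\cite{KY} and Pearce and Seaton~\cite{PS89}. We take from these works the
Yang--Baxter and inversion relations
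\begin{equation}\label{eq:YBE}
\XX_{j+1}(u)\XX_j(u+v)\XX_{j+1}(v)=\XX_j(v)\XX_{j+1}(u+v)\XX_j(u),\qquad
\XX_j(u)\XX_j(-u)=\rho(u),
\end{equation}
and their standard consequence $[\TT_\xi(u),\TT_\xi(v)]=0$, see~\cite{Baxter}.

The weight $\ww_u(a,b,c;d)$ is symmetric under $a\leftrightarrow c$ and under $b\leftrightarrow d$,
and its complex conjugate is $\ww_{\bar u}(a,b,c;d)$. Hence $\XX_j(u)^\dagger=\XX_j(\bar u)$.
Inspection of the three cases in \eqref{eq:ww} also gives the crossing relation
\begin{equation}\label{eq:cross}
(a-b)\,\ww_u(a,b,c;d)=(c-d)\sqrt{\frac{S_bS_d}{S_aS_c}}\;\ww_{\la-u}(b,c,d;a).
\end{equation}
Along a row, the square roots cancel and the signs multiply to $(-1)^N=1$. Therefore
\begin{equation}\label{eq:adj}
\TT_\xi(u)^\dagger=\TT_\xi(\la-\bar u).
\end{equation}
For fixed $\xi$, the algebra generated by the $\TT_\xi(u)$ is thus commutative and closed under
adjoints. All its elements are normal. We write $\TT=\TT_0$, and note that
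$\mathbb H=-\TT'(0)\TT(0)^{-1}=-\sum_j\XX_j'(0)$ is hermitian.

\subsection{Shifting the heights}\label{sec:shift}

Let $T_\eps(u)$ be the operator on $\W_N$ given by \eqref{eq:w} and \eqref{eq:T}, with unrestricted
heights and with $y$ replaced by $y+\eps$ on the right-hand sides of \eqref{eq:w}. Its entries are
meromorphic in $\eps$. Their poles lie in
\[
\Omega=\Z+\la^{-1}(\pi\Z+\ir\omega\Z),
\]
which is a lattice because $\la/\pi$ is rational.

\begin{lemma}\label{lem:shift}
For $\eps'\in\Omega$, the operator $T_{\eps+\eps'}(u)$ is conjugate to $T_\eps(u)$. For
$\xi\in\mathbb R$, the operator $T_{\xi+\ir\omega/2\la}(u)$ is conjugate to $\TT_\xi(u)$. The
conjugating matrices do not depend on $u$.
\end{lemma}

\begin{proof}
The shift $\eps'=1$ relabels the heights, and $\eps'=\pi/\la$ leaves the weights unchanged. By
\eqref{eq:per}, the shift $\eps'=\ir\omega/\la$ is the gauge transformation with
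$g_y=e^{-\ir\la y}$ and $\chi_y=e^{-\ir uy}$. By \eqref{eq:half}, the weights at
$\eps=\xi+\ir\omega/2\la$ are obtained from \eqref{eq:ww} by the gauge transformation with
$g_y=e^{-\ir\la y/2}\sqrt{S_y}$ and $\chi_y=e^{-\ir uy/2}$. In both cases $\prod_jg_{a_j}$ is
invariant under the shift by $2L$, since $NL\la\in2\pi\Z$.
\end{proof}

The restricted model sits at $\eps=0$, where $T_\eps(u)$ is singular. The next proposition removes
the singularity by a change of basis depending on $\eps$. Let $\cO$ be the ring of germs of
holomorphic functions at $\eps=0$. We write an element of $\eps^{-1}\cO\otimes\W_N$ as $F(a,\eps)$,
and define $\res F\in\V_N$ by taking the residue of $F(a,\eps)$ at $\eps=0$ for each admissible
path~$a$.

\begin{proposition}\label{prop:lattice}
There is a free $\cO$-submodule $\cL\subset\eps^{-1}\cO\otimes\W_N$ of rank $\dim\W_N$, stable under
all the $T_\eps(u)$, such that $\res:\cL\to\V_N$ is surjective and
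\[
\res\big(T_\eps(u)F\big)=T(u)\res F,\qquad F\in\cL.
\]
\end{proposition}

The proof is in Appendix~\ref{app}.

\subsection{The intertwiner and the proof of Theorem~\ref{thm:real}}\label{sec:f}

\begin{proposition}\label{prop:f}
There is an injective linear map $f:\V_N\to\W_N$ such that $f\,T(u)=\TT(u)f$ for all
$u\in\mathbb C$.
\end{proposition}

\begin{proof}
Let $P$ be a non-commutative polynomial in finitely many symbols $T(u_1),\dots,T(u_p)$, and let
$P_\eps$ be its value on the operators $T_\eps(u_i)$. The function $\tr P_\eps$ is holomorphic outside
$\Omega$, and it is $\Omega$-periodic by Lemma~\ref{lem:shift}. Computing it in a basis of $\cL$ shows
that it is holomorphic at $0$. It is therefore constant, equal to the trace of $P$ on
$\bar\cL=\cL/\eps\cL$. By Lemma~\ref{lem:shift}, this constant is also the trace of $P(\TT_\xi)$ for
every real $\xi$.

Suppose that $P(\TT)=0$. Applying the above to the powers of $P$ shows that $P(\TT_\xi)$ is nilpotent
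for every real $\xi$. Being normal, it is zero. Thus $P_\eps$ vanishes on a line in the $\eps$-plane,
hence identically, and $P$ acts as zero on $\bar\cL$.

It follows that $\bar\cL$ is a module over the unital algebra $\mathcal A$ generated by the $\TT(u)$.
This algebra is commutative and semisimple, and the modules $\bar\cL$ and $\W_N$ have the same
traces, so they are isomorphic. The map $\res$ vanishes on $\eps\cL$ and exhibits $\V_N$ as a quotient
of $\bar\cL$. By semisimplicity, $\V_N$ is isomorphic to a submodule of $\W_N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:real}]
Set $(F|F')=\langle fF,fF'\rangle$, which is positive-definite because $f$ is injective. By
\eqref{eq:adj}, the adjoint of $T(u)$ is $T(\la-\bar u)$. Since $fH=\mathbb Hf$, the operator $H$ is
self-adjoint. The operators $H$ and $T(u)$ commute and are normal, so they have a common orthonormal
eigenbasis.
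\end{proof}

\section{Ground states, gap and free energy}\label{sec:large}

By an \emph{eigenvalue} $\Lambda$ we now mean the entire function by which $T(u)$ acts on a vector of
the common eigenbasis. By Theorem~\ref{thm:real},
\begin{equation}\label{eq:Lsym}
\overline{\Lambda(u)}=\Lambda(\la-\bar u).
\end{equation}
We locate the zeros of $\Lambda$, express the energy in terms of them, and count them in the limit
$t\to1$. The description of eigenvalues by their zeros at low temperature goes back to Baxter and
Pearce~\cite{BP}. Here the analyticity needed for it is proved, for all eigenvalues at once.

\subsection{The inversion relation with an error bound}\label{sec:inv}

\begin{proposition}\label{prop:Y}
For every eigenvalue $\Lambda$, the function $Y(u)=\Lambda(u)\Lambda(u+\la)/\rho(u)^N-1$ is
$\ir\omega$-periodic and satisfies
\[
|Y(u)|\le3\,\Big|\tan\frac{\pi u}{2\mu}\Big|^N,\qquad |\re u|\le\frac\mu2.
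\]
\end{proposition}

\begin{proof}
Periodicity follows from \eqref{eq:per} and \eqref{eq:Tper}. By Proposition~\ref{prop:f}, $\Lambda$
is an eigenvalue of $\TT$. Let $\nu\equiv\la$ modulo $\pi$ with $|\nu|=\mu<\frac\pi2$. Replacing
$\la$ by $\nu$ in \eqref{eq:ww}, at $\xi=0$, changes at most the sign of the third weight. This is a
gauge transformation, and it preserves \eqref{eq:YBE}. Moreover $\rho$ is unchanged,
$\Lambda(u+\la)=\Lambda(u+\nu)$, and \eqref{eq:cross} holds with $\nu$ in place of $\la$. We make this
replacement.

\medskip\noindent\emph{Step 1: fusion.}
We recall the fusion identity~\cite{Pearce,BaRe} in the normalisation needed here. Let
$B_j=\XX_j(-\nu)$. When the heights at $j-1$ and $j+1$ are fixed to $b$ and $a$, the matrix of $B_j$
is $p\,p^{\mathrm T}$ for a nonzero real vector $p=p^{ba}$. Indeed,
\[
p^{ba}=\sqrt{\vt(2\nu)/\vt(\nu)}\quad\text{if }|a-b|=2,\qquad
p^{yy}(y+\sigma)=\sqrt{S_{y-\sigma}/S_y}.
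\]
The first square root is real because $|\nu|<\frac\pi2$. The vector
$q^y(y+\sigma)=\sigma\sqrt{S_{y+\sigma}/S_y}$ is orthogonal to $p^{yy}$.

Consider functions on the three-step paths $(c_0,c_1,c_2,c_3)$ with fixed ends $c_0=b$ and $c_3=a'$.
On this space $B_i=J_iJ_i^\dagger$, where the injective maps $J_1,J_2$ are
\[
(J_1\psi)(b,c,a,a')=p^{ba}(c)\,\psi(a),\qquad (J_2\psi)(b,b',c',a')=p^{b'a'}(c')\,\psi(b').
\]
Put $G=\XX_2(u+\nu)\XX_1(u)$ and $\tilde G=\XX_2(u)\XX_1(u+\nu)$. The Yang--Baxter equation gives
$GB_2=B_1\tilde G$. So $G$ maps the image of $J_2$ into that of $J_1$, and
\[
GJ_2=J_1\Gamma
\]
for a matrix $\Gamma=\Gamma^{ba'}(u)$ that is entire in $u$. At $u=0$ we have
$GB_2=\rho(\nu)=0$, whence $\Gamma(0)=0$.

For fixed $a$ and $b'$, the entries of $G$ form the matrix
$C_{cc'}=\ww_{u+\nu}(c,a,a';c')\,\ww_u(b,c,c';b')$, and $C\,p^{b'a'}=\Gamma^{ba'}_{ab'}\,p^{ba}$. If
$a=b=y$ and $a'=b'=y'$, crossing and inversion give in addition
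\[
\sum_cq^y(c)\,C_{cc'}=-q^{y'}(c')\sum_c\ww_{-u}(y,y',c';c)\,\ww_u(y,c,c';y')=-\rho(u)\,q^{y'}(c').
\]
The entry of $\TT(u+\nu)\TT(u)$ between closed paths $a$ and $b$ is the trace of a product of $N$
matrices $C$, one for each column. These matrices respect the lines spanned by the vectors
$p^{b_ja_j}$. The quotient by such a line is zero unless $a_j=b_j$, and between nonzero quotients $C$
acts by $-\rho(u)$. Hence
\begin{equation}\label{eq:fusion}
\TT(u+\nu)\TT(u)=\rho(u)^N+\TT^{(2)}(u),\qquad
\TT^{(2)}(u)_{ab}=\prod_{j=1}^N\Gamma^{\,b_j\,a_{j+1}}_{a_j\,b_{j+1}}.
\end{equation}
Thus $\rho^NY$ is an eigenvalue of $\TT^{(2)}$, and $Y$ vanishes to order at least $N$ at $u=0$.

\medskip\noindent\emph{Step 2: a norm bound.}
Let $\re u=-\nu/2$, so that $\bar u=-u-\nu$. Then $G^\dagger=\XX_1(-u-\nu)\XX_2(-u)$, and
$\tilde GG^\dagger=\rho(u+\nu)\rho(u)=|\rho(u)|^2$. Therefore
\[
J_1\Gamma\Gamma^\dagger J_1^\dagger=GB_2G^\dagger=B_1\tilde GG^\dagger=|\rho(u)|^2J_1J_1^\dagger.
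\]
Since $J_1$ is injective, $\|\Gamma\|=|\rho(u)|$.

Split $\TT^{(2)}$ into three terms according to the value of $a_1-b_1\in\{0,\pm2\}$. Each term is a
sum of blocks labelled by $b_1$ modulo $2L$, with mutually orthogonal domains and mutually orthogonal
ranges. Fix a block, that is, fix $b_1$ and $a_{N+1}=a_1$. For $1\le j\le N+1$, consider functions of
the sequences
\[
(b_1,\dots,b_j;\,a_j,\dots,a_{N+1})
\]
with these end heights, in which both parts are paths and $a_j-b_j\in\{0,\pm2\}$. The operator from
level $j+1$ to level $j$ that replaces $b_{j+1}$ by $a_j$ by means of $\Gamma^{b_ja_{j+1}}$ is a direct
sum of matrices $\Gamma$. The block is a submatrix of the product of these $N$ operators, so its norm
is at most $|\rho(u)|^N$. We conclude that $|Y(u)|\le3$ for $\re u=-\nu/2$.

\medskip\noindent\emph{Step 3: the Schwarz lemma.}
By \eqref{eq:Lsym}, $\overline{Y(u)}=Y(-\bar u)$, so the same bound holds for $\re u=\nu/2$. The
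function $\rho$ has no zero with $|\re u|<\mu$. Thus $Y$ is holomorphic and periodic on the strip
$|\re u|\le\mu/2$, and it is bounded there by $3$. The map $u\mapsto\tan(\pi u/2\mu)$ sends the
interior of this strip conformally onto the unit disc and fixes $0$. The claim follows from the
Schwarz lemma for a zero of order $N$.
\end{proof}

\subsection{Energies and zeros}\label{sec:zeros}

Fix $t_0\in(0,1)$ and $x_0\in(0,\mu/2)$. For $t\in[t_0,1)$ the period $\omega$ is bounded. By
Proposition~\ref{prop:Y}, there is therefore $c>0$, depending only on $t_0$, $x_0$ and $\la$, such
that
\begin{equation}\label{eq:small}
|Y(u)|\le\delta_N:=3e^{-cN},\qquad |\re u|\le x_0,\quad t\in[t_0,1).
\end{equation}
From now on $N$ is so large that $\delta_N\le\frac12$. Put $\phi=\Lambda/\kappa^N$. By
\eqref{eq:kappaprop}, \eqref{eq:Tper} and \eqref{eq:Lsym},
\begin{equation}\label{eq:phi}
\phi(u+\ir\omega)=\phi(u),\qquad \overline{\phi(u)}=\phi(\la-\bar u),\qquad
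\phi(u)\phi(u+\la)=1+Y(u).
\end{equation}
Let $v_1,\dots,v_n$ be the zeros of $\phi$ in the strip $0\le\re u\le\la$, modulo $\ir\omega$ and with
multiplicity. They are symmetric under $v\mapsto\la-\bar v$. By \eqref{eq:small},
\begin{equation}\label{eq:margin}
x_0\le\re v_i\le\la-x_0.
\end{equation}
Since $\phi(\la+\ir y)=\overline{\phi(\ir y)}$ for real $y$, the argument principle gives
\begin{equation}\label{eq:n}
n=-\frac1{\pi\ir}\int_0^{\ir\omega}\frac{\phi'(u)}{\phi(u)}\,du\ \in\ 2\Z.
\end{equation}
For $0<\re v<\la$, define
\begin{equation}\label{eq:disp}
\en(v)=\frac\pi\la\sum_{r\in\Z}\frac1{\sin\frac{\pi(v+\ir r\omega)}\la}
=\frac\eta2\sum_{r\in\Z}\frac{e^{r\eta(v-\la/2)}}{\cosh\frac{r\eta\la}2}
=\frac{2K'}\la\dn\Big(\frac{2K'}{\ir\la}\big(v-\tfrac\la2\big),k\Big).
\end{equation}
The second form follows by Poisson summation, and the third is the Fourier series of $\dn$.

\begin{lemma}\label{lem:energy}
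The energy $E=-\Lambda'(0)/\Lambda(0)$ satisfies
\[
E=Ne_\infty+\sum_{i=1}^n\re\en(v_i)+O(\delta_N),
\]
uniformly in $N$, in $\Lambda$ and in $t\in[t_0,1)$.
\end{lemma}

\begin{proof}
The $\ir\omega$-periodic Green function of the strip is
\[
\mathcal G(u,v)=\sum_{r\in\Z}\log\left|
\frac{\sin\frac{\pi}{2\la}(u+\bar v+\ir r\omega)}{\sin\frac\pi{2\la}(u-v+\ir r\omega)}\right|.
\]
It is positive inside the strip and zero on its edges. We have
\begin{equation}\label{eq:Jensen}
\log|\phi(u)|=\psi(u)-\sum_{i=1}^n\mathcal G(u,v_i),
\end{equation}
where $\psi$ is harmonic and periodic. By \eqref{eq:phi}, $\psi$ equals $\frac12\log(1+Y(\ir y))$ at
both $\ir y$ and $\la+\ir y$, so $|\psi|\le\delta_N$. Write
$\frac12\log(1+Y(u))=\sum_{r\in\Z}\psi_re^{r\eta u}$. Then \eqref{eq:small} gives
$|\psi_r|\le\delta_Ne^{-|r|\eta x_0}$, and
\[
\psi(x+\ir y)=\sum_{r\in\Z}\psi_re^{\ir r\eta y}\,
\frac{\cosh r\eta(x-\frac\la2)}{\cosh\frac{r\eta\la}2},\qquad
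|\partial_x\psi(0)|\le2\delta_N\sum_{r\ge1}r\eta\,e^{-r\eta x_0}.
\]
The last sum is bounded for $t\ge t_0$.

Since $E$ is real, $E-Ne_\infty=-\partial_x\log|\phi|$ at $u=0$. Finally,
\[
\partial_x\mathcal G(0,v)=\frac\pi\la\sum_{r\in\Z}\re\cot\frac{\pi(v+\ir r\omega)}{2\la}.
\]
As $\cot z+\tan z=2/\sin2z$, the average of this expression over $v$ and $\la-\bar v$ is $\re\en(v)$.
The symmetry of the zeros completes the proof.
\end{proof}

\subsection{Counting the zeros}

For integers $b<c$, let
\[
\ell(b,c)=c-b-1-\Big\lfloor\frac{(c-1)\la}\pi\Big\rfloor+\Big\lfloor\frac{(b+1)\la}\pi\Big\rfloor.
\]
Since $0<\la<\pi$, we have $\ell(b,b+1)\in\{0,1\}$, and $\ell(b,c)\ge1$ for $c\ge b+2$. For an
admissible path $a$, let $\mathcal E(a)$ be the sum of $\ell(b,c)$ over its maximal ascents, where $b$
is the height of the valley and $c$ that of the peak. Summing over the maximal descents gives the same
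number, because $\ell$ is a function of $b$ plus a function of $c$. This quantity is the sum along $a$
of the local energies of~\cite{FB}.

\begin{lemma}\label{lem:count}
For $t\in[t_0,1)$ and every integer $s\ge0$, the number of eigenvalues with $n=2s$, counted with
multiplicity, equals the number of admissible paths with $\mathcal E(a)=s$. This number is $2(m-1)$
for $s=0$, and it is at most $2L(N+1)^{2sL}$ in general.
\end{lemma}

\begin{proof}
By \eqref{eq:small}, $T(u)$ is invertible on the imaginary axis. By \eqref{eq:n}, the integers $n$ are
the eigenvalues of the matrix
\[
-\frac1{\pi\ir}\int_0^{\ir\omega}\Big(T'(u)T(u)^{-1}-N\frac{\kappa'(u)}{\kappa(u)}\Big)du.
\]
This matrix is continuous in $t$, so the multiset of the integers $n$ is constant on $[t_0,1)$.

Let $t\to1$ at fixed $N$, so that $\eta\to\infty$. From \eqref{eq:kappa}, $e_\infty/\eta\to-\la/2\pi$.
From the second form in \eqref{eq:disp}, $\en(v)/\eta\to\frac12$ uniformly in the region
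\eqref{eq:margin}. By Lemma~\ref{lem:energy}, the eigenvalues of $H/\eta+N\la/2\pi$ converge to the
numbers $n/2$.

We now compute the same limit from \eqref{eq:H}. In the gauge $g_y=|\vt(y\la)|^{-1/2}$, the
off-diagonal entries of $h_j$ have modulus $|\zeta'(y\la)-\zeta'(\la)|^{1/2}$ by \eqref{eq:add}. They
tend to zero by \eqref{eq:conj}. The same formula gives
\[
\frac{\zeta(z)}\eta\ \longrightarrow\ \frac12-\frac z\pi+\Big\lfloor\frac z\pi\Big\rfloor,\qquad
z\in\mathbb R\setminus\pi\Z.
\]
Take a path with $P$ peaks, and hence $P$ valleys. In the notation of \eqref{eq:H}, sums over its
peaks and valleys satisfy $\sum\sigma=0$ and $\sum\sigma y=N/2-2P$. The corresponding diagonal entry
of $H/\eta+N\la/2\pi$ therefore tends to
\[
(N-2P)\Big(\frac12-\frac\la\pi\Big)+\frac\la\pi\Big(\frac N2-2P\Big)
-\sum\sigma\Big\lfloor\frac{y\la}\pi\Big\rfloor+\frac{N\la}{2\pi}
=\frac N2-P-\sum\sigma\Big\lfloor\frac{y\la}\pi\Big\rfloor=\mathcal E(a).
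\]
This proves the first claim.

If $\mathcal E(a)=0$, all ascents and descents have length one. The path then alternates between two
heights $b$ and $b+1$ with $\ell(b,b+1)=0$. Since
\[
\sum_{b=1}^{L-2}\ell(b,b+1)=\Big\lfloor\frac{(L-1)\la}\pi\Big\rfloor=L-m-1,
\]
there are $m-1$ such values of $b$, and each gives two paths.

If $\mathcal E(a)=s$, at most $s$ ascents and $s$ descents are longer than one step. There are then at
most $2sL$ sites $j$ with $a_{j-1}\ne a_{j+1}$. These sites and the pair $(a_1,a_2)$ determine the
path, which gives the last bound.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:gap} and~\ref{thm:Z}}

In both proofs we take $t_0=t$.

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
By Lemmas~\ref{lem:energy} and~\ref{lem:count}, exactly $2(m-1)$ eigenvalues have $n=0$, and their
energies are $Ne_\infty+O(\delta_N)$. All the others have $n\ge2$, by \eqref{eq:n}. For real
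$\alpha,\beta$ with $|\beta|<K'$, the addition theorem for $\dn$ gives
\[
\re\dn(\alpha+\ir\beta,k)=\frac{\dn(\alpha,k)\cn(\beta,k')\dn(\beta,k')}
{1-\dn^2(\alpha,k)\sn^2(\beta,k')}
\ \ge\ k'\,\frac{\cn(\beta,k')}{\dn(\beta,k')}=k'\sn(K'-|\beta|,k').
\]
The inequality holds because the fraction increases with $\dn(\alpha,k)$, and $\dn(\alpha,k)\ge k'$.
For $v$ in the region \eqref{eq:margin}, the argument of $\dn$ in \eqref{eq:disp} has
$|\beta|\le K'(1-2x_0/\la)$. Every eigenvalue with $n\ge2$ thus satisfies
\[
E\ge Ne_\infty+\frac{4K'k'}\la\sn\Big(\frac{2x_0K'}\la,k'\Big)-O(\delta_N).
\]
For large $N$, the eigenvalues with $n=0$ are therefore the lowest ones. Letting $N\to\infty$ and then
$x_0\to\mu/2$ gives \eqref{eq:gap}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Z}]
The ratio $\tr T(u)^M/\kappa(u)^{MN}$ is the sum of $\phi(u)^M$ over the eigenvalues. The hypothesis
$\log M=o(N)$ implies $M\delta_N\to0$.

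If $n=0$, then $\log\phi$ is holomorphic in the strip, and its real part $\psi$ is bounded by
$\delta_N$. Its derivative is therefore $O(\delta_N)$ on the segment between $u$ and $\la/2$. Since
$\phi(\la/2)$ is real, $\phi(u)=\pm e^{O(\delta_N)}$. As $M$ is even, these eigenvalues contribute
$2(m-1)+o(1)$.

Let $\gamma>0$ be the minimum of $\mathcal G(u,v)$ over the region \eqref{eq:margin}. If $n=2s$, then
\eqref{eq:Jensen} gives $|\phi(u)|\le e^{\delta_N-2s\gamma}$. By Lemma~\ref{lem:count}, the remaining
eigenvalues contribute at most
\[
2L\,e^{M\delta_N}\sum_{s\ge1}\big((N+1)^Le^{-\gamma M}\big)^{2s}
\]
in absolute value. This tends to zero because $\log N=o(M)$.
\end{proof}

\section{Discussion}\label{sec:disc}

Proposition~\ref{prop:f} identifies each periodic Forrester--Baxter chain with an invariant subspace
of a hermitian chain with local interactions. This gives Theorem~\ref{thm:real} at once. It also makes
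operator norms available for bounding the eigenvalues, and Theorems~\ref{thm:gap} and~\ref{thm:Z} rest
on that bound. The restriction to $t>0$ enters through the positivity of $\vt_4$ on the real axis.

The results also describe the top of the spectrum. Replacing $\la$ by $\pi-\la$ in \eqref{eq:H} turns
$H$ into $-H$. For $2\le m\le m'-2$, Theorem~\ref{thm:gap} applied to $(m'-m,m')$ therefore shows that
$-H$ is gapped as well, with $2(m'-m-1)$ ground states.

The constant $\Delta$ has the form found by Johnson, Krinsky and McCoy~\cite{JKM} for the XYZ chain.
It corresponds to the two-kink threshold for $\la<\frac\pi2$, and to the lightest bound state for
$\la>\frac\pi2$. As $t\to0$,
\[
\Delta\sim\frac{8\pi}\la\,\sin\Big(\frac{\pi\mu}{2\la}\Big)\,t^{\pi/4\la},
\]
in agreement, through hyperscaling, with the exponent $2-\alpha=\pi/2\la$ of~\cite{FB,PS12}. We expect
equality in \eqref{eq:gap}, but we have proved only the lower bound.

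Two other questions remain. Our construction of $f$ uses semisimplicity and yields no formula for the
inner product. Also, the isospectrality in Section~\ref{sec:f} relies on periodic boundary conditions,
so off-critical chains with open boundaries require a separate argument.

\appendix
\section{Proof of Proposition~\ref{prop:lattice}}\label{app}

We call the heights in $L\Z$ \emph{walls}. They are exactly the integers $y$ with $\vt(y\la)=0$. We
first build a space of regular functions on which the poles at the walls cancel. This cancellation is
of the same nature as the resonance relations of Felder and Varchenko~\cite{FV}. We then allow simple
poles on the admissible paths. Throughout, $y_j=a_j+\eps$, and $X_j$ is the face operator $X_j(u)$
with shifted, unrestricted heights.

\subsection{Factorisation of the transfer matrix}

Define operators $U$ and $D$, which raise and lower the length by two, by
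\begin{align*}
(UF)(a_1,\dots,a_{N+2})&=\delta_{a_{N+1},a_1}\,(a_{N+2}-a_1)\,\vt(y_{N+2}\la)\,F(a_1,\dots,a_N),\\
(DF)(a_1,\dots,a_N)&=\frac1{\vt(y_1\la)}\sum_{\sigma=\pm1}\sigma\,F(a_1+\sigma,a_1,\dots,a_N,a_1).
\end{align*}
Then
\begin{equation}\label{eq:factor}
T_\eps(u)=-D\,X_2X_3\cdots X_{N+1}\,U.
\end{equation}
To see this, evaluate the right-hand side on $F$ at the path $a$. The operator $D$ produces the path
$(b_1,a_1,\dots,a_N,a_1)$, with the factor $(b_1-a_1)/\vt(y_1\la)$. For $j=1,\dots,N$ in turn,
$X_{j+1}$ replaces $a_j$ by $b_{j+1}$, with the weight of the $j$-th face in \eqref{eq:T}. Lastly $U$
imposes $b_{N+1}=b_1$ and contributes $(a_1-b_1)\vt(y_1\la)$.

For each of these operators $O$, let $O^0$ be its matrix at $\eps=0$ between admissible paths. The
same computation gives $T(u)=-D^0X_2^0\cdots X_{N+1}^0U^0$.

We call $F$ \emph{symmetric} if $F(-a,-\eps)=F(a,\eps)$. Since $\vt$ is odd, $X_j$, $U$ and $D$
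preserve this property. They also preserve invariance under the shift by $2L$, because
$2L\la\in2\pi\Z$.

\subsection{Regular functions}

A \emph{site function} is an even, $2L$-periodic function $\varphi$ that is holomorphic in a
neighbourhood of $\Z$. Its germs at $0,1,\dots,L$ need not be related to one another. Note that
$\varphi(y+1)=\varphi(y-1)$ when $y$ is a wall. One example is $x(y)=\cos(\pi y/L)$. Let
$R_N\subset\cO\otimes\W_N$ be the complex linear span of the products $\prod_{j=1}^N\varphi_j(y_j)$ of
site functions. It is an algebra under pointwise multiplication.

\begin{lemma}\label{lem:edge}
Let $g$ be $2L$-periodic and holomorphic near $\Z$, and let $\sigma=a_j-a_{j-1}$. Then
$g(\sigma y_{j-1})\in R_N$. If $g$ vanishes on $L\Z-1$, then also
$\delta_{a_{j-1},a_{j+1}}\,g(\sigma y_{j-1})\in R_N$.
\end{lemma}

\begin{proof}
Set
\[
\varphi_1(y)=\frac{g(y)-g(-y)}{x(y+1)-x(y-1)},\qquad \varphi_0(y)=g(y)-\varphi_1(y)\,x(y+1).
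\]
The denominator is $-2\sin\frac\pi L\sin\frac{\pi y}L$. Its zeros are simple and lie at the walls,
where the numerator vanishes too. Both functions are even, so they are site functions. The first claim
follows from $g(\sigma y_{j-1})=\varphi_0(y_{j-1})+\varphi_1(y_{j-1})\,x(y_j)$.

For the second claim, apply the first to $g(y)/\sin\frac{\pi(y+1)}L$, and multiply by
\[
\delta_{a_{j-1},a_{j+1}}\sin\frac{\pi(\sigma y_{j-1}+1)}L
=\frac{x(y_{j-1})+x(y_{j+1})-2\cos\frac\pi L\;x(y_j)}{2\sin\frac\pi L}\ \in R_N.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:stable}
We have $X_jR_{N+2}\subset R_{N+2}$, $UR_N\subset R_{N+2}$ and $DR_{N+2}\subset R_N$.
\end{lemma}

\begin{proof}
The operator $X_j$ commutes with multiplication by $\varphi(y_i)$ for $i\ne j$. It therefore suffices
to apply it to $\varphi(y_j)$. The result is
\[
X_j\varphi(y_j)=\frac{\vt(\la-u)}{\vt(\la)}\,\varphi(y_j)
+\delta_{a_{j-1},a_{j+1}}\,g(\sigma y_{j-1}),
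\]
where
\[
g(y)=\Big(\frac{\vt(y\la+u)}{\vt(y\la)}-\frac{\vt(\la-u)}{\vt(\la)}\Big)\varphi(y+1)
-\frac{\vt(u)\,\vt((y+1)\la)}{\vt(\la)\,\vt(y\la)}\,\varphi(y-1).
\]
At a wall, the coefficient of $1/\vt(y\la)$ is $\pm\vt(u)\big(\varphi(y+1)-\varphi(y-1)\big)=0$. So $g$
is holomorphic near $\Z$. When $y+1$ is a wall, both terms of $g$ vanish. Hence Lemma~\ref{lem:edge}
applies.

For $U$, apply Lemma~\ref{lem:edge} at the site $N+2$, with $g(y)=\vt((y+1)\la)$. For $D$, note that
$\big(\varphi(y+1)-\varphi(y-1)\big)/\vt(y\la)$ is a site function whenever $\varphi$ is.
\end{proof}

\begin{lemma}\label{lem:wall}
Let $b$ be a closed path with heights in $\{0,\dots,L\}$, having a wall height at no more than one
site. Every symmetric $F\in\cO\otimes\W_N$ supported on $\pm b$ belongs to $R_N$.
\end{lemma}

\begin{proof}
Choose a site $i$ such that $b_i$ is not a wall. For each $j$, let $\varphi_j$ be a site function that
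vanishes near the integers outside $\pm b_j+2L\Z$. Near these points, let $\varphi_j=1$ for $j\ne i$,
and let $\varphi_i(b_i+\eps)=F(b,\eps)$.

The product $\prod_j\varphi_j(y_j)$ agrees with $F$ on $\pm b$. It is supported on paths with
$a_j\equiv\pm b_j$ modulo $2L$ for every $j$. At two adjacent sites without wall heights the signs
must agree, because $3\le b_j+b_{j+1}\le2L-3$. These sites form a connected set, and the sign at a
wall is immaterial. So the product is supported on $\pm b$, and it equals $F$.
\end{proof}

\subsection{Residues}

For an admissible path $a$, let $F_a$ be equal to $1/\eps$ on $a$, to $-1/\eps$ on $-a$, and to zero
on all other paths modulo $2L$. It is symmetric, and $\res F_a$ is the indicator function of $a$. Let
$\tilde R_N$ be the complex span of $R_N$ and all the $F_a$.

Let $O$ be one of $X_j$, $U$ and $D$, and consider its nonzero entries $O_{ba}(\eps)$ for $a$
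admissible. They are holomorphic at $\eps=0$, because their denominators involve only heights of $a$.
The path $b$ has its heights in $\{0,\dots,L\}$, and only the one height changed or newly created by
$O$ can be a wall. If $b$ is admissible, then $O_{ba}(0)=O^0_{ba}$. If $b_j$ is a wall, then
$O_{ba}(\eps)$ contains the factor $\vt((b_j+\eps)\la)$ and vanishes at $\eps=0$. Consequently
\[
OF_a-\sum_{b\ \text{admissible}}O^0_{ba}\,F_b
\]
is symmetric and holomorphic at $\eps=0$. It is supported on paths $\pm b$ of the kind in
Lemma~\ref{lem:wall}, so it is a regular function.

Together with Lemma~\ref{lem:stable}, this shows that $O$ maps $\tilde R$ into $\tilde R$, with the
appropriate lengths, and that $\res OF=O^0\res F$ there. By \eqref{eq:factor}, $T_\eps(u)$ preserves
$\tilde R_N$, and $\res T_\eps(u)F=T(u)\res F$ for $F\in\tilde R_N$.

Let $\cL$ be the $\cO$-module generated by $\tilde R_N$. Since $T_\eps(u)$ is $\cO$-linear and
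$\res(cF)=c(0)\res F$ for $c\in\cO$, both properties extend to $\cL$. The map $\res$ is surjective
because $\cL$ contains the $F_a$. The module $\cL$ is free, being a submodule of a free module of
finite rank over a principal ideal domain.

It remains to compute its rank. For any closed path $b$, consider the function
\[
\prod_{j=1}^N\ \prod_{\substack{c\in\Z/2L\Z\\ c\not\equiv b_j}}\big(x(y_j)-x(c+\eps)\big).
\]
It lies in $\cO R_N\subset\cL$. It vanishes on every path other than $b$ modulo $2L$, and its value on
$b$ is a nonzero germ. Hence $\cL$ has rank $\dim\W_N$, which completes the proof of
Proposition~\ref{prop:lattice}.\qed

\end{document}
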